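\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{charter}
\usepackage{cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\fconvf}{{\mathrm{Conv}(\R^n;\R)}}
\newcommand{\fconvs}{{\mathrm{Conv}_{\mathrm{sc}}(\R^n)}}
\newcommand{\oz}{\mathrm{z}}
\newcommand{\ot}{\mathrm{t}}
\newcommand{\om}{\mathrm{m}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SOn}{\operatorname{SO}(n)}
\newcommand{\On}{\operatorname{O}(n)}
\newcommand{\Hess}{\mathrm{D}^2}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
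\title{A Short Proof of the Vectorial Hadwiger Theorem\\ on Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Mouamine and Mussnig that the continuous, dually epi-translation invariant, rotation equivariant valuations on convex functions are the sums of functional Minkowski vectors. Differentiation in the direction of the Euclidean norm reduces a homogeneous valuation to one of degree one, and the Weierstrass approximation theorem shows that nothing is lost in this step. Degree one is settled by Taylor's formula, and existence for singular densities follows from Stokes's theorem on a ball. The scalar Hadwiger theorem on convex functions, Klain--Schneider theorems, and smooth valuations are not needed.
\end{abstract}

{\hypersetup{linkcolor=black}\small\tableofcontents}

\section{Introduction}
\label{se:introduction}

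\paragraph{Minkowski Relations and Valuations}
The area measures of a convex body $K\subset\Rn$ are centered at the origin $o$, that is,
\begin{equation}
\label{eq:minkowski}
\int_{\sn} u \dd S_j(K,u)=o,\qquad j\in\{0,\ldots,n-1\}.
\end{equation}
Valuation theory explains these \textit{Minkowski relations}. By Hadwiger's theorem \cite{hadwiger}, the intrinsic volumes span the continuous, rigid motion invariant valuations on convex bodies. Its vectorial counterpart, due to Hadwiger and Schneider \cite{hadwiger_schneider}, implies that every continuous, translation invariant, rotation equivariant valuation with values in $\Rn$, $n\geq 2$, is zero.

\paragraph{Extensions to Convex Functions}
Let $\fconvf$ be the cone of convex functions $v\colon\Rn\to\R$ with the topology of locally uniform convergence. For sequences, this is the same as pointwise convergence and as epi-convergence. A map $\oz$ from $\fconvf$ to a vector space is a \textit{valuation} if
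\[
\oz(\max\{v,w\})+\oz(\min\{v,w\})=\oz(v)+\oz(w)
\]
whenever $v$, $w$, and $\min\{v,w\}$ belong to $\fconvf$. It is \textit{dually epi-translation invariant} if adding an affine function to $v$ does not change $\oz(v)$, and \textit{homogeneous of degree $j$} if $\oz(\lambda v)=\lambda^j\oz(v)$ for $\lambda>0$. Colesanti, Ludwig, and Mussnig \cite{clm_I} determined all real-valued, continuous, dually epi-translation and rotation invariant valuations. Other proofs and versions of this scalar Hadwiger theorem are in \cite{clm_II,clm_III,clm_IV,knoerr_singular}, and closely related results on zonal valuations are in \cite{bho,knoerr_zonal}.

\paragraph{Functional Minkowski Vectors}
Mouamine and Mussnig \cite{mm_1,mm_2} found that the functional analogs of the integrals \eqref{eq:minkowski} do not vanish, and they characterized them. The three theorems below are theirs \cite{mm_2}; the contribution of this article is a simpler proof.

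Write $C_b((0,\infty))$ for the continuous functions on $(0,\infty)$ that vanish for large arguments, and set
\[
T_j^n=\Big\{\zeta\in C_b((0,\infty)) : \lim_{s\to0^+}s^{n-j+1}\zeta(s)=0\Big\},\qquad j\in\{1,\ldots,n\}.
\]
Let $[A]_j$ be the $j$th elementary symmetric function of the eigenvalues of a symmetric matrix $A$, and let $h(x)=|x|$ be the Euclidean norm. The Monge--Amp\`ere measure $\MA(v;\cdot)$ has the expansion
\begin{equation}
\label{eq:def_maj}
\MA(v+th;\cdot)=\sum_{j=0}^n\binom nj t^{n-j}\,\MA_j(v;\cdot),\qquad t\geq 0,
\end{equation}
which defines the Radon measures $\MA_j(v;\cdot)$ of \cite{clm_III}. For $\alpha\in T_n^n$ we put
\[
\om_{j,\alpha}(v)=\int_{\Rn}\alpha(|x|)x\dd\MA_j(v;x).
\]
The integrand is given the value $o$ at the origin, so that it is continuous with compact support.

Throughout, $G=\SOn$ if $n\geq3$ and $G=\On$ if $n\leq2$. A map $\oz\colon\fconvf\to\Rn$ is \textit{$G$ equivariant} if $\oz(v\circ\vartheta^{-1})=\vartheta\,\oz(v)$ for all $v\in\fconvf$ and $\vartheta\in G$, and likewise for $\On$.

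\begin{thmmain}
\label{thm:existence}
Let $j\in\{1,\ldots,n\}$ and $\zeta\in T_j^n$. The map
\[
v\mapsto\int_{\Rn}\zeta(|x|)x\,[\Hess v(x)]_j\dd x,\qquad v\in\fconvf\cap C^2(\Rn),
\]
has exactly one continuous extension $\ot_{j,\zeta}^*$ to $\fconvf$. This extension is a dually epi-translation invariant, $\On$ equivariant valuation, and $\ot_{j,\zeta}^*=\om_{j,\alpha}$ with
\begin{equation}
\label{eq:alpha_zeta}
\alpha(s)=\binom nj\Big(s^{n-j}\zeta(s)+(n-j)\int_s^\infty t^{n-j-1}\zeta(t)\dd t\Big).
\end{equation}
\end{thmmain}

The operators $\ot_{j,\zeta}^*$ are the \textit{functional Minkowski vectors}. The main result is the following vectorial Hadwiger theorem, valid for every $n\geq1$.

\begin{thmmain}
\label{thm:class}
The continuous, dually epi-translation invariant, $G$ equivariant valuations $\oz\colon\fconvf\to\Rn$ are precisely the sums
\[
\oz=\ot_{1,\zeta_1}^*+\cdots+\ot_{n,\zeta_n}^*
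\]
with $\zeta_j\in T_j^n$. The functions $\zeta_1,\ldots,\zeta_n$ are uniquely determined by $\oz$.
\end{thmmain}

It has a version without singular densities.

\begin{thmmain}
\label{thm:class_ma}
The valuations in Theorem~\ref{thm:class} are precisely the maps
\[
v\mapsto\sum_{j=1}^n\int_{\Rn}\xi_j(x)\dd\MA_j(v;x),
\]
where $\xi_1,\ldots,\xi_n\colon\Rn\to\Rn$ are continuous, have compact support, and commute with $G$. These functions are uniquely determined by the valuation.
\end{thmmain}

The proof in \cite{mm_2}, which is the only one known to us, first classifies smooth valuations by induction on the dimension. This uses the scalar Hadwiger theorem on convex functions, the vectorial Klain--Schneider theorem of \cite{mm_1}, the inverse Abel transform, and a representation by area measures in $\R^{n+1}$. The general case is then reached through Knoerr's theorems on the density of smooth valuations \cite{knoerr_smooth} and on supports \cite{knoerr_support}, together with a computation of the Hessian measures of a family of non-smooth functions. None of these steps occurs below.

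\paragraph{Reduction to Degree One}
Let $\cV_j$ be the vector space of continuous, dually epi-translation invariant, $G$ equivariant valuations $\fconvf\to\Rn$ that are homogeneous of degree $j$. For $j\geq1$ and $\oz\in\cV_j$ with polarization $\bar\oz$, we consider
\begin{equation}
\label{eq:def_lambda}
\Lambda\oz(v)=\bar\oz(v,h,\ldots,h).
\end{equation}
It is immediate that $\Lambda\om_{j,\alpha}=\om_{1,\alpha}$. The classification therefore follows from two statements:
\begin{itemize}
\item the map $\Lambda\colon\cV_j\to\cV_1$ is injective (Proposition~\ref{prop:injective});
\item every element of $\cV_1$ equals $\om_{1,\alpha}$ for a unique $\alpha\in T_n^n$ (Proposition~\ref{prop:degree_one}).
\end{itemize}
The inductive approach needs smooth valuations because a continuous valuation on a subspace may fail to extend to $\Rn$. Here, subspaces serve only to prove injectivity, so nothing has to be extended.

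From valuation theory we use three basic facts, none of which involves rotations: the homogeneous decomposition with its corollary on polarization, the description of top-degree valuations on convex bodies as multiples of volume, and the fact that the Monge--Amp\`ere measure is a continuous valuation.

Several ideas have precedents. The map $\Lambda$ is modeled on the iterated derivation in the hard Lefschetz theorem for valuations on convex bodies \cite{alesker_lefschetz,bernig_broecker}. Lemma~\ref{le:ridge} adapts the Klain function \cite{klain} and the treatment of top degree in \cite{clm_hom}. Lemma~\ref{le:vanishing} is an elementary variant of Knoerr's results that a valuation of degree $j$ is determined by its restrictions to $j$-dimensional subspaces and by its values on convex polynomials \cite[Section~2.1]{knoerr_unitary}; see also \cite{clm_IV}. Averaging over rotations in degree one appears for scalar valuations in \cite{clm_I}, and test functions built from a half-ball come from \cite{mm_2}. Proving existence by passing to $\MA_j(v;\cdot)$ is the strategy of \cite{clm_III,mm_2}. We replace the iterated computation with mixed discriminants used there by a single identity, Lemma~\ref{le:balls}.

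\paragraph{Overview of This Article}
Section~\ref{se:dual} records the dual statement, and Section~\ref{se:preliminaries} contains the quoted results and two small lemmas. Theorem~\ref{thm:existence} is proved in Section~\ref{se:existence}, and Theorems~\ref{thm:class} and~\ref{thm:class_ma} in Section~\ref{se:characterization}.

\section{Dual Results}
\label{se:dual}
Convex conjugation $u\mapsto u^*$ is a homeomorphism from the space $\fconvs$ of proper, lower semicontinuous, super-coercive convex functions, equipped with epi-convergence, onto $\fconvf$. It carries valuations to valuations, commutes with $\On$, and turns translations of the epi-graph into the addition of affine functions (see \cite[Sections~2 and~3.2]{clm_III}). As in \cite{mm_2}, Theorem~\ref{thm:class} thus has an equivalent form: the continuous, epi-translation invariant, $G$ equivariant valuations $\fconvs\to\Rn$ are precisely the maps
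\[
u\mapsto\ot_{1,\zeta_1}^*(u^*)+\cdots+\ot_{n,\zeta_n}^*(u^*),
\]
with uniquely determined $\zeta_j\in T_j^n$. All our arguments take place on $\fconvf$.

\section{Preliminaries}
\label{se:preliminaries}
We write $e_1,\ldots,e_n$ for the standard basis, $I_n$ for the identity matrix, and $t_+=\max\{t,0\}$. The unit ball $B^m\subset\R^m$ has volume $\kappa_m$, where $\kappa_0=1$, and $h_K$ is the support function of a convex body $K$. On $\sn$ we integrate with respect to $(n-1)$-dimensional Hausdorff measure, and on $G$ with respect to the Haar probability measure.

By the Weierstrass approximation theorem, applied to $s\mapsto s^2a(s)$, every $a\in C_b((0,\infty))$ for which $s\,a(s)$ is bounded satisfies
\begin{equation}
\label{eq:moments}
\int_0^\infty a(s)s^k\dd s=0\ \text{ for all integers }k\geq2\quad\Longrightarrow\quad a\equiv0.
\end{equation}

\subsection{Valuations}
The first quoted result is \cite[Theorem~4 and Section~6]{clm_hom}, applied to each coordinate. See also \cite[Section~4]{knoerr_support}.

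\begin{theorem}[Colesanti--Ludwig--Mussnig]
\label{thm:decomposition}
Every continuous, dually epi-translation invariant valuation $\oz\colon\fconvf\to\Rn$ is a sum $\oz_0+\cdots+\oz_n$ of such valuations, with $\oz_j$ homogeneous of degree $j$. If $\oz$ is homogeneous of degree $j\geq1$, then $\oz(v)=\bar\oz(v,\ldots,v)$ for a symmetric map $\bar\oz\colon\fconvf^j\to\Rn$ that is additive and homogeneous of degree one in each argument.
\end{theorem}

The map $\bar\oz$ is the \textit{polarization} of $\oz$. The vector $j!\,\bar\oz(v_1,\ldots,v_j)$ is the coefficient of $\lambda_1\cdots\lambda_j$ in the polynomial $\oz(\lambda_1v_1+\cdots+\lambda_jv_j)$, and hence a fixed linear combination of finitely many values of this polynomial. It follows that $\bar\oz$ is jointly continuous, vanishes when one argument is affine, and inherits any equivariance of $\oz$. Since additive maps are valuations, $\cV_1$ consists exactly of the continuous, additive, $G$ equivariant maps that are homogeneous of degree one and vanish on affine functions. In particular, \eqref{eq:def_lambda} defines a linear map $\Lambda\colon\cV_j\to\cV_1$.

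The second quoted result is the classical characterization of volume by homogeneity \cite{hadwiger}; see \cite[Section~6.4]{schneider}.

\begin{theorem}[Hadwiger]
\label{thm:volume}
A continuous, translation invariant, real-valued valuation on the convex bodies in $\R^j$ that is homogeneous of degree $j$ is a multiple of the volume $V_j$.
\end{theorem}

Additive maps have two simple properties, which we will also apply to $\bar\oz$ in one argument at a time.

\begin{lemma}
\label{le:linear}
Let $L\colon\fconvf\to\Rn$ be continuous, additive, and homogeneous of degree one.
\begin{enumerate}
\item[(a)] There is $R>0$ such that $L(v)=o$ whenever $v$ vanishes on $RB^n$.
\item[(b)] Let $t\mapsto v_t$ be a continuous map from $X$ to $\fconvf$, where either $X$ is a compact metric space, or $X=[0,\infty)$ and $v_t$ vanishes on $tB^n$. For every non-negative Radon measure $\mu$ on $X$,
\[
L\Big(\int_Xv_t\dd\mu(t)\Big)=\int_XL(v_t)\dd\mu(t).
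\]
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, scaling gives functions $v_k$ that vanish on $kB^n$ and satisfy $|L(v_k)|=1$. This is impossible, as $v_k\to0$. For compact $X$, part (b) follows by approximating $\mu$ weakly by non-negative measures with finite support. For $X=[0,\infty)$, apply this to $[0,k]$ and let $k\to\infty$, using (a).
\end{proof}

\subsection{Monge--Amp\`ere Measures}
For a Borel set $B$, the number $\MA(v;B)$ is the Lebesgue measure of the image of $B$ under the subdifferential of $v$. The third quoted result is due to Aleksandrov and, for the valuation property, to Alesker \cite{alesker_ma}; see \cite[Theorem~4.2]{clm_III}.

\begin{theorem}
\label{thm:ma}
For every $\beta\in C_c(\Rn)$, the map $v\mapsto\int_{\Rn}\beta(x)\dd\MA(v;x)$ is a continuous valuation on $\fconvf$. On any open set where $v$ is of class $C^2$, the measure $\MA(v;\cdot)$ has the density $\det\Hess v$.
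\end{theorem}

Let $\alpha\in T_n^n$ and $j\in\{1,\ldots,n\}$. By Theorem~\ref{thm:ma} and the definition of $\MA$, the map $\om_{n,\alpha}$ belongs to $\cV_n$ and is $\On$ equivariant. By \eqref{eq:def_maj}, $\om_{j,\alpha}$ is a linear combination of the valuations $v\mapsto\om_{n,\alpha}(v+th)$, $t\in\{0,\ldots,n\}$, and
\[
\om_{j,\alpha}(v)=\bar\om_{n,\alpha}(\underbrace{v,\ldots,v}_{j},h,\ldots,h).
\]
Hence $\om_{j,\alpha}$ is $\On$ equivariant, and
\begin{equation}
\label{eq:lambda_m}
\om_{j,\alpha}\in\cV_j,\qquad\Lambda\om_{j,\alpha}=\om_{1,\alpha}.
\end{equation}
If $v\in\fconvf\cap C^2(\Rn)$, then $\MA_j(v;\cdot)$ has a continuous density $\rho_j$ on $\Rn\setminus\{o\}$, given by
\begin{equation}
\label{eq:rho}
\det\big(\Hess v(x)+t\,\Hess h(x)\big)=\sum_{j=1}^n\binom njt^{n-j}\rho_j(x).
\end{equation}
For $r>0$ and $u\in\sn$, the matrix $\Hess h(ru)$ is $1/r$ times the orthogonal projection onto $u^\perp$. Thus $\rho_j(x)=O(|x|^{j-n})$ as $x\to o$, and
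\begin{equation}
\label{eq:rho_1}
\rho_1(ru)=\frac{\langle\Hess v(ru)u,u\rangle}{n\,r^{n-1}}=\frac{1}{n\,r^{n-1}}\,\frac{\partial^2}{\partial r^2}v(ru).
\end{equation}

\subsection{Rotations}
The distinction between $n\geq3$ and $n\leq2$ enters only through the next lemma.

\begin{lemma}
\label{le:group}
Let $j\in\{1,\ldots,n\}$. The group $G$ acts transitively on the pairs $(E,u)$, where $E\subseteq\Rn$ is a $j$-dimensional subspace and $u\in E$ is a unit vector. A vector that is fixed by the stabilizer of $(E,u)$ is a multiple of $u$.
\end{lemma}
\begin{proof}
Choose an orthonormal basis $b_1=u,b_2,\ldots,b_n$ whose first $j$ vectors span $E$. If $n\geq3$, we can make it positively oriented by reversing $b_n$. This gives transitivity. For each $i\geq2$, some element of $G$ is diagonal in this basis, fixes $b_1$, and reverses $b_i$; if $n\geq3$, let it reverse one more basis vector besides $b_i$. This element stabilizes $(E,u)$, and its fixed vectors are orthogonal to $b_i$.
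\end{proof}

\section{Existence}
\label{se:existence}

\subsection{The Integral Transform}
For $l\in\mathbb Z$ and $\zeta\in C_b((0,\infty))$, let
\[
\cR^l\zeta(s)=s^l\zeta(s)+l\int_s^\infty t^{l-1}\zeta(t)\dd t,\qquad s>0,
\]
so that \eqref{eq:alpha_zeta} reads $\alpha=\binom nj\cR^{n-j}\zeta$. The transform is from \cite{clm_II} and the following property from \cite{mm_2}. We include a proof.

\begin{lemma}
\label{le:bijection}
For $j\in\{1,\ldots,n\}$, the map $\cR^{n-j}\colon T_j^n\to T_n^n$ is a bijection.
\end{lemma}
\begin{proof}
With $J(s)=\int_s^\infty t^{l-1}\zeta(t)\dd t$ we have $s^{-l-1}\cR^l\zeta(s)=-(s^{-l}J(s))'$. Hence
\[
\cR^{-l}\cR^l\zeta(s)=\zeta(s)+ls^{-l}J(s)-ls^{-l}J(s)=\zeta(s)
\]
for every $l\in\mathbb Z$. If $p>1$ and $f\in C_b((0,\infty))$ satisfies $s^pf(s)\to0$ as $s\to0^+$, then $s^{p-1}\int_s^\infty f(t)\dd t\to0$. For $l=n-j$, the case $p=2$ shows $\cR^l(T_j^n)\subseteq T_n^n$, and the case $p=l+2$ shows $\cR^{-l}(T_n^n)\subseteq T_j^n$.
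\end{proof}

\subsection{First Moments on Balls}
The two kinds of integrals in Theorem~\ref{thm:existence} are related because the graph of $h$ touches a paraboloid along each centered sphere.

\begin{lemma}
\label{le:balls}
If $v\in\fconvf\cap C^2(\Rn)$, $j\in\{1,\ldots,n\}$, and $r>0$, then
\[
\int_{rB^n}x\,[\Hess v(x)]_j\dd x=\binom njr^{n-j}\int_{rB^n}x\,\rho_j(x)\dd x.
\]
\end{lemma}
\begin{proof}
For $f\in C^2(\Rn)$, let $F\colon\Rn\to\Rn$ be the map $\nabla f$ with its $i$th component replaced by $\langle x,\nabla f(x)\rangle-f(x)$. The gradient of this component is $\sum_kx_k\nabla\partial_kf(x)$, so the Jacobian determinant of $F$ is $x_i\det\Hess f(x)$. By Stokes's theorem, extended to $C^1$ maps by mollification,
\[
\int_{rB^n}x_i\det\Hess f(x)\dd x=\int_{r\sn}F_1\dd F_2\wedge\cdots\wedge\mathrm{d}F_n.
\]
Thus $\int_{rB^n}x\det\Hess f(x)\dd x$ depends only on the values of $f$ and $\nabla f$ on $r\sn$.

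Choose $h_1\in C^2(\Rn)$ equal to $h$ outside $B^n$, and let $h_\varepsilon(x)=\varepsilon h_1(x/\varepsilon)$ for $0<\varepsilon<r$. On $r\sn$, the functions $h_\varepsilon$ and $(|x|^2+r^2)/(2r)$ have the same values and gradients. For $t\geq0$, we therefore have
\[
\int_{rB^n}x\det\big(\Hess v(x)+t\,\Hess h_\varepsilon(x)\big)\dd x=\int_{rB^n}x\det\big(\Hess v(x)+\tfrac trI_n\big)\dd x.
\]
On $\varepsilon B^n$ the left integrand is $O(\varepsilon^{1-n})$, so this ball contributes $O(\varepsilon)$. Outside it, $h_\varepsilon=h$. Let $\varepsilon\to0^+$, insert \eqref{eq:rho}, and compare the coefficients of $t^{n-j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence}}
Let $l=n-j$ and $\alpha=\binom nj\cR^l\zeta$, which lies in $T_n^n$ by Lemma~\ref{le:bijection}. For $v\in\fconvf\cap C^2(\Rn)$, put $P(r)=\int_{rB^n}x\rho_j(x)\dd x$. Then
\[
P'(r)=r^n\int_{\sn}u\,\rho_j(ru)\dd u=O(r^j)\qquad\text{as }r\to0^+.
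\]
The function $\zeta(|x|)x=O(|x|^{-l})$ is integrable, since $l<n$. Polar coordinates, Lemma~\ref{le:balls}, and Fubini's theorem give
\begin{align*}
\int_{\Rn}\zeta(|x|)x\,[\Hess v(x)]_j\dd x
&=\binom nj\int_0^\infty\zeta(r)\big(r^lP(r)\big)'\dd r\\
&=\binom nj\int_0^\infty\Big(r^l\zeta(r)P'(r)+l\,r^{l-1}\zeta(r)\int_0^rP'(s)\dd s\Big)\dd r\\
&=\int_0^\infty\alpha(s)P'(s)\dd s=\om_{j,\alpha}(v).
\end{align*}
Fubini's theorem applies because $r^{l-1}\zeta(r)=O(r^{-2})$ and $\int_0^r|P'(s)|\dd s=O(r^2)$. By \eqref{eq:lambda_m}, the $\On$ equivariant map $\om_{j,\alpha}$ is an extension with the required properties. It is the only continuous extension, as $\fconvf\cap C^2(\Rn)$ is dense.\qed

\section{Characterization}
\label{se:characterization}

\subsection{Ridge Functions}
For $u\in\sn$ and $t\in\R$, let $g_{u,t}(y)=(\langle u,y\rangle-t)_+$. Write $\Delta(u_1,\ldots,u_j)$ for the $j$-dimensional volume of the parallelotope spanned by $u_1,\ldots,u_j$. We compute $\bar\oz$ on the functions $g_{u,t}$ and then show that these values determine $\oz$.

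\begin{lemma}
\label{le:ridge}
Let $j\in\{1,\ldots,n\}$ and $\oz\in\cV_j$. There is $a\in C_b((0,\infty))$, with $s\,a(s)$ bounded, such that
\begin{equation}
\label{eq:ridge}
\bar\oz(g_{u_1,t_1},\ldots,g_{u_j,t_j})=\Delta(u_1,\ldots,u_j)\,a(|x|)\,x
\end{equation}
whenever $u_1,\ldots,u_j\in\sn$ are linearly independent and $t_1,\ldots,t_j\in\R$ are not all zero. Here $x$ is the point in the span of $u_1,\ldots,u_j$ with $\langle u_i,x\rangle=t_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $E$ be a $j$-dimensional subspace and $x\in E\setminus\{o\}$. On convex bodies $K\subset E$, the map $K\mapsto\oz(h_K(\cdot-x))$ is a continuous valuation that is homogeneous of degree $j$. It is translation invariant, since translating $K$ adds an affine function to $h_K(\cdot-x)$. By Theorem~\ref{thm:volume},
\[
\oz(h_K(\cdot-x))=j!\,V_j(K)\,\varphi(E,x)
\]
for some $\varphi(E,x)\in\Rn$. Equivariance gives $\varphi(\vartheta E,\vartheta x)=\vartheta\varphi(E,x)$ for $\vartheta\in G$. By Lemma~\ref{le:group}, we have $\varphi(E,x)=a(|x|)x$ for a function $a\colon(0,\infty)\to\R$.

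Now take $K=\lambda_1[o,u_1]+\cdots+\lambda_j[o,u_j]$ with $\lambda_i\geq0$, and $x$ as in the statement. Then
\[
h_K(\cdot-x)=\lambda_1g_{u_1,t_1}+\cdots+\lambda_jg_{u_j,t_j},\qquad V_j(K)=\lambda_1\cdots\lambda_j\,\Delta(u_1,\ldots,u_j),
\]
and \eqref{eq:ridge} follows. In particular, $s\,a(s)e_1=\bar\oz(g_{e_1,s},g_{e_2,0},\ldots,g_{e_j,0})$ for $s>0$. The right side is continuous on $[0,\infty)$, and it vanishes for large $s$ by Lemma~\ref{le:linear}(a).
\end{proof}

\begin{lemma}
\label{le:vanishing}
Let $j\in\{1,\ldots,n\}$ and $\oz\in\cV_j$. If $\bar\oz$ vanishes on all $j$-tuples of functions $g_{u,t}$, then $\oz\equiv o$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the convex cone generated by the affine functions and the functions
\[
\langle u,\cdot\rangle_+^k=k(k-1)\int_0^\infty g_{u,t}\,t^{k-2}\dd t,\qquad u\in\sn,\ k\geq2.
\]
By Lemma~\ref{le:linear}(b), used in each argument, $\bar\oz$ vanishes on $\mathcal C^j$, so $\oz$ vanishes on $\mathcal C$. Powers of linear forms span the polynomials, and $\langle u,\cdot\rangle^k=\langle u,\cdot\rangle_+^k+(-1)^k\langle-u,\cdot\rangle_+^k$. For every convex polynomial $p$ there is thus $f\in\mathcal C$ with $p+f\in\mathcal C$. The map $\lambda\mapsto\oz(p+\lambda f)$ is a polynomial on $[0,\infty)$ that vanishes for $\lambda\geq1$. Hence $\oz(p)=o$.

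It remains to approximate a given $v\in\fconvf$ uniformly on a given ball $RB^n$ by convex polynomials. After mollifying and adding a small multiple of $|x|^2$, we may assume that $v$ is smooth with positive definite Hessian. Approximation in the $C^2$ norm on $3RB^n$ gives a polynomial $p$ that is close to $v$ and has positive definite Hessian on this ball. The polynomials $q_k(x)=(|x|/(2R))^{2k}$ tend to zero uniformly on $RB^n$, and
\[
\Hess q_k(x)\geq\frac{k}{2R^2}\Big(\frac{|x|}{2R}\Big)^{2k-2}I_n.
\]
For large $k$, this dominates $-\Hess p(x)$ for all $|x|\geq3R$, and so $p+q_k$ is convex on $\Rn$.
\end{proof}

\subsection{Reduction to Degree One}

\begin{proposition}
\label{prop:injective}
For $j\in\{1,\ldots,n\}$, the map $\Lambda\colon\cV_j\to\cV_1$ is injective.
\end{proposition}
\begin{proof}
For $j=1$, the map is the identity. Let $j\geq2$, let $\oz\in\cV_j$ satisfy $\Lambda\oz\equiv o$, and let $a$ be as in Lemma~\ref{le:ridge}. Denote by $U$ the set of $\mathbf u=(u_2,\ldots,u_j)\in(\sn)^{j-1}$ for which $e_n,u_2,\ldots,u_j$ are linearly independent. This set has full measure. For $\mathbf u\in U$, let $y(\mathbf u)$ be the point in the span of $e_n,u_2,\ldots,u_j$ that is orthogonal to $u_2,\ldots,u_j$ and has last coordinate $1$. Note that $|y(\mathbf u)|\geq1$.

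Since $\kappa_{n-1}h=\int_{\sn}g_{u,0}\dd u$, Lemma~\ref{le:linear}(b) and \eqref{eq:ridge} give
\[
0=\kappa_{n-1}^{j-1}\,\langle\Lambda\oz(g_{e_n,t}),e_n\rangle=t\int_U\Delta(e_n,\mathbf u)\,a\big(t|y(\mathbf u)|\big)\dd\mathbf u
\]
for $t>0$. Multiply by $t^{k-1}$, where $k\geq2$, integrate over $t$, and substitute $s=t|y(\mathbf u)|$ to obtain
\[
0=\int_0^\infty a(s)s^k\dd s\,\cdot\int_U\frac{\Delta(e_n,\mathbf u)}{|y(\mathbf u)|^{k+1}}\dd\mathbf u.
\]
Both integrals converge absolutely, which justifies the use of Fubini's theorem, and the second one is positive. By \eqref{eq:moments}, we have $a\equiv0$. The parameters admitted in \eqref{eq:ridge} are dense in $(\sn\times\R)^j$, so by continuity $\bar\oz$ vanishes on all $j$-tuples of functions $g_{u,t}$. Lemma~\ref{le:vanishing} yields $\oz\equiv o$.
\end{proof}

\subsection{Classification in Degree One}
For $v\in\fconvf$ and $r\geq0$, set
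\[
Mv(r)=\int_{\sn}v(ru)\,u_n\dd u,
\]
where $u_n$ now denotes the last coordinate of $u$. If $v$ is of class $C^2$ and $\alpha\in T_n^n$, then \eqref{eq:rho_1} and polar coordinates show that
\begin{equation}
\label{eq:m_1}
\langle\om_{1,\alpha}(v),e_n\rangle=\frac1n\int_0^\infty s\,\alpha(s)\,(Mv)''(s)\dd s.
\end{equation}
We will bring the last coordinate $L_n$ of an arbitrary $L\in\cV_1$ into this form.

\begin{lemma}
\label{le:average}
Let $L\in\cV_1$ and $v,w\in\fconvf$. If $Mv=Mw$, then $L_n(v)=L_n(w)$.
\end{lemma}
\begin{proof}
The functions
\[
v^\pm=\int_G\frac{1\pm\langle\vartheta e_n,e_n\rangle}{2}\;v\circ\vartheta\dd\vartheta
\]
are convex. Since $L(v\circ\vartheta)=\vartheta^{-1}L(v)$ and $\vartheta e_n$ is uniformly distributed on $\sn$, Lemma~\ref{le:linear}(b) gives
\begin{equation}
\label{eq:average}
L_n(v^+)-L_n(v^-)=\int_G\langle\vartheta e_n,e_n\rangle\,\langle L(v),\vartheta e_n\rangle\dd\vartheta=\frac1nL_n(v).
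\end{equation}
For $r\geq0$ and $u\in\sn$, the number $(v^+-v^-)(ru)$ is the last coordinate of
\[
y=\int_Gv(r\vartheta u)\,\vartheta^{-1}e_n\dd\vartheta.
\]
If $\eta\in G$ fixes $u$, then replacing $\vartheta$ by $\vartheta\eta$ shows that $\eta$ fixes $y$. By Lemma~\ref{le:group} with $E=\Rn$,
\[
y=\langle y,u\rangle u=\Big(\int_Gv(r\vartheta u)\langle e_n,\vartheta u\rangle\dd\vartheta\Big)u=\frac{Mv(r)}{n\kappa_n}\,u.
\]
So $v^+-v^-$ depends only on $Mv$, and therefore $v^++w^-=w^++v^-$. Apply $L_n$ and use \eqref{eq:average} for $v$ and for $w$.
\end{proof}

Next, we realize the kernel of Taylor's formula by convex functions.

\begin{lemma}
\label{le:test}
There is a continuous family $w_s\in\fconvf$, $s\geq0$, such that $w_s$ vanishes on $sB^n$ and $Mw_s(r)=(r-s)_+$ for all $r\geq0$.
\end{lemma}
\begin{proof}
Let $D=\{x\in B^n:x_n\geq0\}$, so that $h_D(x)=|(x_1,\ldots,x_{n-1},(x_n)_+)|$. Define $\phi_s(r)=0$ for $0\leq r\leq s$ and
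\[
\phi_s(r)=\frac1{\kappa_{n-1}}\int_s^r\Big(n-(n-1)\frac st\Big)\dd t\qquad\text{for }r>s.
\]
The integrand is non-decreasing in $t$ and lies in $[1,n]$. Hence $\phi_s$ is convex and non-decreasing, and $\phi_s(r)$ is continuous in $s\geq0$. The functions $w_s=\phi_s\circ h_D$ thus form a continuous family in $\fconvf$, and $w_s$ vanishes on $sB^n$. For $r>s$, we project both hemispheres onto $B^{n-1}$, which turns $|u_n|\dd u$ into Lebesgue measure, and obtain
\begin{align*}
Mw_s(r)&=\int_{B^{n-1}}\big(\phi_s(r)-\phi_s(r|y|)\big)\dd y
=\kappa_{n-1}\int_s^r\phi_s'(t)\Big(\frac tr\Big)^{n-1}\dd t\\
&=r^{1-n}\big[t^n-st^{n-1}\big]_{t=s}^{t=r}=r-s.\qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{prop:degree_one}
For every $L\in\cV_1$ there is exactly one $\alpha\in T_n^n$ with $L=\om_{1,\alpha}$.
\end{proposition}
\begin{proof}
The function $\beta(s)=L_n(w_s)$ is continuous on $[0,\infty)$, and it vanishes for large $s$ by Lemma~\ref{le:linear}(a). The linear function $\ell(x)=x_n/\kappa_n$ satisfies $M\ell(r)=r=Mw_0(r)$, so Lemma~\ref{le:average} gives $\beta(0)=L_n(\ell)=0$. Thus $\alpha(s)=n\beta(s)/s$ belongs to $T_n^n$.

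Let $v\in\fconvf\cap C^2(\Rn)$ satisfy $v(o)=0$ and $\nabla v(o)=o$. Then $Mv$ and $(Mv)'$ vanish at $0$, and Taylor's formula reads
\[
Mv(r)=\int_0^\infty(r-s)_+\,(Mv)''(s)\dd s.
\]
Let $f_1$ and $f_2$ be the positive and negative parts of $(Mv)''$, and put $v_i=\int_0^\infty w_sf_i(s)\dd s$. By Lemma~\ref{le:test}, these are finite convex functions with $M(v+v_2)=Mv_1$. Lemma~\ref{le:average}, Lemma~\ref{le:linear}(b), and \eqref{eq:m_1} now give
\[
L_n(v)=L_n(v_1)-L_n(v_2)=\int_0^\infty\beta(s)\,(Mv)''(s)\dd s=\langle\om_{1,\alpha}(v),e_n\rangle.
\]
Both sides are continuous in $v$ and unchanged by adding affine functions, so the last coordinate of $L-\om_{1,\alpha}$ vanishes on all of $\fconvf$. As this map is $G$ equivariant and $G$ is transitive on $\sn$, we conclude that $L=\om_{1,\alpha}$.

For uniqueness, suppose that $\om_{1,\alpha}\equiv o$. For $k\geq2$, the function $v(x)=(x_n)_+^{k+1}$ is convex and of class $C^2$, and $Mv(r)$ is a positive multiple of $r^{k+1}$. By \eqref{eq:m_1}, we have $\int_0^\infty\alpha(s)s^k\dd s=0$, and \eqref{eq:moments} gives $\alpha\equiv0$.
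\end{proof}

\subsection{Proof of Theorem~\ref{thm:class} and Theorem~\ref{thm:class_ma}}
By Theorem~\ref{thm:existence}, the sums in Theorem~\ref{thm:class} have the stated properties. Conversely, let $\oz$ be a continuous, dually epi-translation invariant, $G$ equivariant valuation, and write $\oz=\oz_0+\cdots+\oz_n$ as in Theorem~\ref{thm:decomposition}. Comparing coefficients in $\oz(\lambda v)=\sum_j\lambda^j\oz_j(v)$ shows that $\oz_j$ is determined by $\oz$ and belongs to $\cV_j$. By continuity, $\oz_0(v)=\lim_{\lambda\to0^+}\oz_0(\lambda v)=\oz_0(0)$. This vector is fixed by $G$, so $\oz_0\equiv o$.

Let $j\geq1$ and $\alpha\in T_n^n$. By \eqref{eq:lambda_m} and Proposition~\ref{prop:injective},
\[
\oz_j=\om_{j,\alpha}\quad\Longleftrightarrow\quad\Lambda\oz_j=\om_{1,\alpha}.
\]
By Proposition~\ref{prop:degree_one}, this holds for exactly one $\alpha$. Hence
\[
\oz=\om_{1,\alpha_1}+\cdots+\om_{n,\alpha_n}
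\]
with uniquely determined $\alpha_1,\ldots,\alpha_n\in T_n^n$. Theorem~\ref{thm:existence} and Lemma~\ref{le:bijection} turn this into Theorem~\ref{thm:class}.

Finally, a continuous, compactly supported map $\xi\colon\Rn\to\Rn$ that commutes with $G$ vanishes at the origin. By Lemma~\ref{le:group} with $E=\Rn$, these maps are therefore exactly the maps $\xi(x)=\alpha(|x|)x$ with $\alpha\in T_n^n$. This proves Theorem~\ref{thm:class_ma}.\qed

\end{document}
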